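\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\title[Deforming partially hyperbolic systems]{Deforming partially hyperbolic systems on 3-dimensional nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PH}{\mathcal{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{\bf Remark}

\begin{document}

\begin{abstract}
Every absolutely partially hyperbolic diffeomorphism of a compact 3-dimensional
nilmanifold is joined to a nilmanifold automorphism by a path of absolutely
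partially hyperbolic diffeomorphisms. Moreover, the systems in a given homotopy
class form a space homotopy equivalent to the 3-torus or to the circle.
\end{abstract}

\maketitle

\section{Introduction}

By the work of J.~Franks and A.~Manning, an Anosov diffeomorphism of a
nilmanifold becomes algebraic after a continuous change of coordinates
\cite{Franks,Manning}. A {\em partially hyperbolic} diffeomorphism has an
invariant splitting
\[ TM=E^s\oplus E^c\oplus E^u \]
with an intermediate center direction, along which the dynamics is too flexible
for such a theorem to hold. The usual substitute for a conjugacy is a {\em leaf
conjugacy}, a homeomorphism which matches two center foliations and intertwines
the actions on their leaves. A.~Hammerlindl proved that every partially
hyperbolic diffeomorphism of a compact 3-dimensional nilmanifold is leaf
conjugate to an automorphism \cite{Ham-torus,Ham-nil}. As in those papers, we
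take partial hyperbolicity in the {\em absolute} sense, in which the rates of
the three bundles are separated by constants.

A leaf conjugacy carries no information about the derivative. It does not say
whether a system can be reached by deforming its algebraic model without losing
partial hyperbolicity on the way. There could be many connected components of
systems, all leaf conjugate to the same model. We show that there is just one
in each homotopy class. Throughout, $1\le r\le\infty$ and spaces of maps carry
the $C^r$ topology.

\begin{thm}\label{main}
Let $f$ be a partially hyperbolic $C^r$ diffeomorphism of a compact
3-dimensional nilmanifold. Then there is a continuous path of partially
hyperbolic $C^r$ diffeomorphisms from $f$ to a nilmanifold automorphism.
\end{thm}

The deformation can be made in families and with control on the rates. For
$\sigma=s,c,u$, let $\Sigma_\sigma(f)$ be the compact interval of exponential
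growth rates of $f$ along $E^\sigma$; see Section \ref{defs}. Given a partially
hyperbolic automorphism $\Phi$ of a compact 3-dimensional nilmanifold $M$ and
open intervals $J_s,J_c,J_u\subset(0,\infty)$, let $\PH(\Phi,J)$ be the space
of partially hyperbolic $C^r$ diffeomorphisms $f$ homotopic to $\Phi$ with
$\Sigma_\sigma(f)\subset J_\sigma$ for each $\sigma$. Taking every $J_\sigma$
to be $(0,\infty)$ gives all of the partially hyperbolic systems in the
homotopy class.

\begin{thm}\label{type}
If $\PH(\Phi,J)$ is not empty, then it contains $\Phi$, and its inclusion into
the space of all $C^r$ diffeomorphisms homotopic to $\Phi$ is a homotopy
equivalence. In particular, $\PH(\Phi,J)$ is homotopy equivalent to $\T^3$ when
$M$ is the 3-torus, and to a circle otherwise.
\end{thm}

Thus the path in Theorem \ref{main} can be chosen so that the three intervals of
rates never leave prescribed neighbourhoods of those of $f$. A partially
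hyperbolic $f$ is Anosov exactly when $1\notin\Sigma_c(f)$, and so we also
obtain the following.

\begin{cor}\label{anosov}
Let $A$ be an automorphism of $\T^3$ which is both Anosov and partially
hyperbolic. The space of $C^r$ diffeomorphisms homotopic to $A$ which are both
Anosov and partially hyperbolic is homotopy equivalent to $\T^3$.
\end{cor}

The proof rests on a normal form, Theorem \ref{normal}, which is easiest to
describe on the torus. After a $C^r$ change of coordinates, and for a suitable
flat metric, the derivative of $f$ is everywhere as close as we like to a
diagonal matrix in the eigenbasis of the linear part $\Phi$. The diagonal
entries are not constant, but they lie in three disjoint intervals. In these
coordinates, every map
\[ tf+(1-t)\Phi,\qquad 0\le t\le1, \]
is a partially hyperbolic diffeomorphism. The coordinates come from closed
1-forms which are positive on the three bundles. Two of the forms are then
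pulled back by a large positive and a large negative iterate of $f$. On the
other nilmanifolds, the form for the center direction is not closed, and its
curvature has to be controlled.

\medskip

The closest earlier results are the following. Hammerlindl and R.~Potrie
extended the leaf conjugacy theorem to {\em pointwise} partially hyperbolic
systems, provided that on $\T^3$ there is no periodic torus tangent to
$E^s\oplus E^c$ or $E^c\oplus E^u$ \cite{HP}. T.~Fisher, Potrie and
M.~Sambarino showed that, on a torus of any dimension, a path of partially
hyperbolic systems from $f$ to a linear Anosov map yields a leaf conjugacy
\cite{FPS}. The path is a hypothesis of their theorem, and Theorem \ref{main}
shows that it always exists for absolutely partially hyperbolic systems on
$\T^3$ homotopic to such a map. F.~T.~Farrell and A.~Gogolev proved that the
Anosov diffeomorphisms of $\T^2$ in a given homotopy class form a space homotopy
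equivalent to $\T^2$, while from dimension ten onwards the analogous space has
infinitely many components \cite{FG}. R.~Gu and Y.~Shi recently proved a
connectedness theorem for transitive Anosov flows in dimension three \cite{GS}.
The argument of Farrell and Gogolev on $\T^2$ deforms equilibrium states within
a topological conjugacy class. Here the topological dynamics along the center
must change, and we proceed differently. The results of
\cite{Ham-torus,Ham-nil} are an input to our proof and are not reproved.

One would most like to have Theorem \ref{main} for pointwise partial
hyperbolicity. Without a further hypothesis this is false: the example of
\cite{RHRHU} on $\T^3$ cannot be deformed to its linear part, as noted in
\cite[Section 1]{FPS}. It is natural to expect that the periodic tori mentioned
above are the only obstruction. We do not prove this, and the remark at the end
of the paper indicates where our argument needs the absolute definition.

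\medskip

Section \ref{nil} sets up coordinates and describes the space of diffeomorphisms
of a nilmanifold. Section \ref{defs} contains the definitions, the known results
on which we rely, and the statement of the normal form. Section \ref{forms}
constructs the positive forms. In Section \ref{deform} we use them to prove the
normal form and the results above.

\section{Nilmanifolds}\label{nil}

For $\eps\in\{0,1\}$, let $G$ be $\R^3$ with the product
\[ (a,b,c)\cdot(x,y,z)=(a+x,\ b+y,\ c+z+\eps ay). \]
This group is abelian if $\eps=0$ and is the Heisenberg group if $\eps=1$. A
compact 3-dimensional nilmanifold is a quotient $M=\Gamma\backslash G$ by a
lattice. We identify functions and forms on $M$ with $\Gamma$-invariant ones on
$G$, and use the same letter for a map of $M$ and for a chosen lift. A basis of
left-invariant 1-forms is
\[ \omega^s=dx,\qquad \omega^c=dz-\eps x\,dy,\qquad \omega^u=dy. \]

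For a lifted diffeomorphism $f$, there is a unique automorphism $\Phi$ of $G$
with $\Phi(\Gamma)=\Gamma$ and $f(\gamma\cdot p)=\Phi(\gamma)\cdot f(p)$ for all
$\gamma\in\Gamma$. It is called the {\em algebraic part} of $f$, and on $M$ it
is homotopic to $f$. If $\Phi$ is partially hyperbolic, then after changing
coordinates by an automorphism of $G$, and changing $\Gamma$ accordingly,
\begin{equation}\label{diag}
\Phi(x,y,z)=(\lambda_sx,\ \lambda_uy,\ \lambda_cz),
\end{equation}
where $|\lambda_s|<|\lambda_c|<|\lambda_u|$ and $|\lambda_s|<1<|\lambda_u|$. If
$\eps=1$, then also $\lambda_c=\lambda_s\lambda_u=\pm1$; see
\cite[Section 2]{Ham-nil}. In both cases
$\Phi^*\omega^\sigma=\lambda_\sigma\omega^\sigma$. We fix $\Phi$ of this form
for the rest of the paper.

Let $\Lambda$ be either $\Phi$ or the identity, and write
$\Lambda^*\omega^\sigma=\ell_\sigma\omega^\sigma$. Denote by $\EE_\Lambda$ the
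space of $C^r$ maps $\Psi:G\to G$ such that
$\Psi(\gamma\cdot p)=\Lambda(\gamma)\cdot\Psi(p)$ for all $\gamma\in\Gamma$, and
by $\DD_\Lambda$ the subspace of diffeomorphisms.

\begin{lemma}\label{pullback}
The elements of $\EE_\Lambda$ are exactly the maps
\[ \Psi(p)=\Lambda(p)\cdot\bigl(\xi(p),\eta(p),\zeta(p)\bigr) \]
with $\xi,\eta,\zeta\in C^r(M)$. For such a map,
\begin{align*}
\Psi^*\omega^s&=\ell_s\omega^s+d\xi,\qquad\qquad
\Psi^*\omega^u=\ell_u\omega^u+d\eta,\\
\Psi^*\omega^c&=\ell_c\omega^c+d\zeta
   +\eps\bigl(\eta\,\ell_s\omega^s-\xi\,\Psi^*\omega^u\bigr).
\end{align*}
If $\Psi$ is a local diffeomorphism, then $\Psi\in\DD_\Lambda$.
\end{lemma}

\begin{proof}
The defining relation of $\EE_\Lambda$ says that $\Lambda(p)^{-1}\cdot\Psi(p)$
is $\Gamma$-invariant. In coordinates,
\[ \Psi=(\ell_sx+\xi,\ \ell_uy+\eta,\ \ell_cz+\zeta+\eps\ell_sx\eta), \]
and the formulas follow by differentiating and using
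$\eps\ell_c=\eps\ell_s\ell_u$. A local diffeomorphism in $\EE_\Lambda$ descends
to a covering of the compact manifold $M$ which is bijective on the fundamental
group, and so it is a diffeomorphism.
\end{proof}

The center $Z(\Gamma)$ of $\Gamma$ is isomorphic to $\Z^3$ if $\eps=0$ and to
$\Z$ if $\eps=1$.

\begin{prop}\label{contract}
The space $\DD_\Lambda$ is weakly contractible. It is a regular covering, with
group $Z(\Gamma)$, of the space of $C^r$ diffeomorphisms of $M$ homotopic to
$\Lambda$.
\end{prop}

\begin{proof}
Every map of $M$ homotopic to $\Lambda$ has a lift in $\EE_\Lambda$, and two
such lifts differ by an element of $Z(\Gamma)$. Hence $\EE_\Lambda$ covers the
space of these maps, with group $Z(\Gamma)$. It is contractible by Lemma
\ref{pullback}.

The manifold $M$ is an orientable torus bundle over the circle, and so is
Haken. For a closed orientable Haken manifold, the inclusion of the
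diffeomorphism group into the space of self homotopy equivalences is a weak
homotopy equivalence. This is the theorem of F.~Waldhausen, A.~Hatcher and
N.~Ivanov \cite{Waldhausen,Hatcher76,Hatcher83,Ivanov}, and by smoothing it
holds for every $r$. Passing to the coverings, the inclusion
$\DD_\Lambda\subset\EE_\Lambda$ is a weak homotopy equivalence as well.
\end{proof}

\section{Definitions and Dependencies}\label{defs}

Suppose a $C^1$ diffeomorphism $f$ of $M$ preserves a continuous splitting
$E^s\oplus E^c\oplus E^u$ into line bundles. For any Riemannian metric, set
\[ \Sigma_\sigma(f)=\Bigl\{\exp\int\log\|Df|_{E^\sigma}\|\,d\mu\ :\
   \mu\text{ is an $f$-invariant probability measure}\Bigr\}. \]
This is a compact interval, independent of the metric. If it is contained in
$(\alpha,\beta)$, then there is $C$ with
$C^{-1}\alpha^n\le\|Df^n|_{E^\sigma(p)}\|\le C\beta^n$ for all $p$ and all
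$n\ge0$. Conversely, such an estimate implies
$\Sigma_\sigma(f)\subset[\alpha,\beta]$.

A {\em window} is a triple $I$ of bounded open intervals
$I_\sigma=(\alpha_\sigma,\beta_\sigma)$ with
\[ 0<\alpha_s,\qquad \beta_s\le\min\{1,\alpha_c\},\qquad
   \max\{1,\beta_c\}\le\alpha_u. \]
We say that $f$ {\em fits} $I$ if it has a splitting as above with
$\Sigma_\sigma(f)\subset I_\sigma$ for each $\sigma$. A diffeomorphism is {\em
partially hyperbolic} if it fits some window. This is equivalent to the
definition in \cite{Ham-nil}. Fitting a given window is a $C^1$ open condition,
and the splitting depends continuously on $f$ \cite{HPS}. We use the standard
cone criterion in the following form.

\begin{lemma}\label{cones}
For every $\rho>0$ there is $\delta>0$ with the following property. Let $I$ be
a window whose endpoints lie in $[\rho,1/\rho]$, and let $g$ be a $C^1$ self-map
of $M$. Suppose that, in some continuous frame, the matrix of $Dg$ at each
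point is within $\delta$ of a matrix $\diag(b_s,b_c,b_u)$ with
$|b_\sigma|\in[\alpha_\sigma+\rho,\beta_\sigma-\rho]$. Then $g$ is a local
diffeomorphism, and if it is a diffeomorphism, then it fits $I$.
\end{lemma}

Indeed, for small $\delta$, thin cones around the $u$-axis and the $cu$-plane
are forward invariant, and those around the $s$-axis and the $cs$-plane are
backward invariant. The resulting invariant lines are close to the axes, and
their rates are close to the $|b_\sigma|$.

The next statement collects what we need from the classification up to leaf
conjugacy. Recall that $E^s$ and $E^u$ are always uniquely integrable.

\begin{thm}[\cite{BBI,Ham-torus,Ham-nil}]\label{known}
Let $f$ be a partially hyperbolic diffeomorphism of $M$. Then its algebraic part
$\Phi$ is partially hyperbolic. In the coordinates \eqref{diag} on $G$:
\begin{enumerate}
\item $E^c$ is uniquely integrable, and $f$ is leaf conjugate to $\Phi$;
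\item for each $R$ there is $\ell$ such that $y$ changes by more than $R$
between the endpoints of any unstable arc of length at least $\ell$, and the
same holds for $x$ and stable arcs.
\end{enumerate}
\end{thm}

For the Heisenberg group, see Proposition 3.5, Theorem 4.9, Theorem 1.1 and
Lemma 4.13 of \cite{Ham-nil}, applied to $f^{\pm2}$ where necessary. On the
torus, the strong foliations are quasi-isometric by \cite{BBI} and are
asymptotic to the corresponding eigenlines of $\Phi$ by \cite{Ham-torus}; this
gives the second item. See also \cite[Section 3]{HP}.

\begin{cor}\label{proper}
For each $R$ there is $\ell$ such that the endpoints of any center arc in $G$ of
length at least $\ell$ are more than $R$ apart in a fixed left-invariant metric.
\end{cor}

\begin{proof}
Let $h$ be a lifted leaf conjugacy taking the center leaves of $\Phi$, which are
the vertical lines, to those of $f$. Both $h$ and $h^{-1}$ are uniformly
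continuous. If the endpoints of a center arc are within $R$ of each other, then
its preimage under $h$ is therefore a vertical segment of length bounded in
terms of $R$. The map $h$ sends every sufficiently short vertical segment into a
plaque of a fixed finite foliation atlas of $M$. So the length of the arc is
also bounded in terms of $R$.
\end{proof}

The following criterion goes back to S.~Schwartzman and D.~Sullivan
\cite{Schwartzman,Sullivan}. We include a proof because our vector fields are
only continuous.

\begin{lemma}\label{positive}
Let $V$ be a continuous vector field and $m$ a continuous function on $M$.
Suppose there is $\ell>0$ such that $\int_0^\ell m(\gamma(t))\,dt>0$ for every
integral curve $\gamma$ of $V$. Then $m+d\varphi(V)>0$ for some
$\varphi\in C^\infty(M)$.
\end{lemma}

\begin{proof}
Otherwise, the Hahn--Banach theorem separates the functions $m+d\varphi(V)$ from
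the open cone of positive functions. This gives a probability measure $\nu$ with
$\int m\,d\nu\le0$ and $\int d\varphi(V)\,d\nu=0$ for all smooth $\varphi$. The
latter condition says that $\nu$ is a stationary solution of the continuity
equation of $V$. Embed $M$ in a Euclidean space and extend $V$ to a bounded
field. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a
probability measure on integral curves $\gamma:[0,\ell]\to M$ for which
$\gamma(t)$ has law $\nu$ for every $t$. Averaging the hypothesis over these
curves gives $\ell\int m\,d\nu>0$, a contradiction.
\end{proof}

We can now state the normal form. For a map $g\in\EE_\Phi$, written as
$g(p)=\Phi(p)\cdot(\bar\xi,\bar\eta,\bar\zeta)(p)$, define the {\em straight
line} from $\Phi$ to $g$ by
\begin{equation}\label{line}
g_t(p)=\Phi(p)\cdot(t\bar\xi,t\bar\eta,t\bar\zeta)(p),\qquad 0\le t\le1.
\end{equation}
On the torus, this is $tg+(1-t)\Phi$.

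\begin{thm}[Normal form]\label{normal}
Let $S$ be a compact metric space and $\tau\mapsto f_\tau$ a continuous map
$S\to\DD_\Phi$. Suppose that $f_\tau$ fits a window $I(\tau)$ whose endpoints
depend continuously on $\tau$. Then, for every $\delta>0$, there is a continuous
map $\tau\mapsto\Psi_\tau\in\DD_\id$ such that each
$g=\Psi_\tau f_\tau\Psi_\tau^{-1}$ has the following properties.
\begin{enumerate}
\item There are constants $K_s,K_u>0$ such that, with respect to the coframe
$(K_s\omega^s,\omega^c,K_u\omega^u)$, the matrix of $Dg$ at each point is within
$\delta$ of a diagonal matrix whose $\sigma$-th entry has the sign of
$\lambda_\sigma$ and has modulus in $I_\sigma(\tau)$.
\item Every map $g_t$ on the straight line from $\Phi$ to $g$ is a
diffeomorphism which fits $I(\tau)$.
\end{enumerate}
\end{thm}

\section{Positive Forms}\label{forms}

In this section, $f\in\DD_\Phi$ is partially hyperbolic. Given
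$\xi_0,\eta_0\in C^r(M)$, define functions on $G$ by
\begin{equation}\label{XY}
X_n=\lambda_s^{\,n}\,(x+\xi_0)\circ f^{-n},\qquad
Y_n=\lambda_u^{-n}\,(y+\eta_0)\circ f^{n}.
\end{equation}
These are the usual approximations to the semiconjugacy of Franks \cite{Franks}.
The differences $\xi_n=X_n-x$ and $\eta_n=Y_n-y$ are $C^r$ functions on $M$, and
\[ \xi_{n+1}-\xi_n=\lambda_s^{\,n}(\xi_1-\xi_0)\circ f^{-n},\qquad
   \eta_{n+1}-\eta_n=\lambda_u^{-n}(\eta_1-\eta_0)\circ f^n. \]
Hence they converge uniformly to continuous functions $\xi_\infty$ and
$\eta_\infty$. The limits do not depend on $\xi_0$ and $\eta_0$, and they vary
continuously with $f$. Define continuous 1-forms on $M$ by
\[ \theta^s=\omega^s,\qquad \theta^c=\omega^c+\eps\,\eta_\infty\,\omega^s,\qquad
   \theta^u=\omega^u. \]
The reason for this choice of $\theta^c$ is that, by Lemma \ref{pullback}, a map
of the form $\Psi(p)=p\cdot(\xi,\eta_n,\zeta)(p)$ satisfies
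\begin{equation}\label{curv}
\Psi^*\omega^c=\theta^c+d\zeta
   +\eps\bigl((\eta_n-\eta_\infty)\,\omega^s-\xi\,dY_n\bigr).
\end{equation}
For bounded $\xi$, the last term will turn out to be negligible along $E^c$.

If $e^\sigma$ is a continuous unit vector field spanning $E^\sigma$, define the
function $j_\sigma$ by $Df(e^\sigma(p))=j_\sigma(p)\,e^\sigma(f(p))$. Write
$j_\sigma^{(k)}$ for the corresponding function for $f^k$, where $k\in\Z$.

\begin{prop}\label{adapted}
Suppose $f$ fits the window $I$. For each $\sigma$, there are a continuous unit
vector field $e^\sigma$ spanning $E^\sigma$ and a function
$\varphi_\sigma\in C^\infty(M)$ such that
\[ m_\sigma=(\theta^\sigma+d\varphi_\sigma)(e^\sigma) \]
is positive, and
\[ a_\sigma=j_\sigma\,\frac{m_\sigma\circ f}{m_\sigma} \]
has the sign of $\lambda_\sigma$ and has modulus in $I_\sigma$. Only one of the
two orientations of $E^\sigma$ admits a positive $m_\sigma$. Moreover,
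$|\lambda_\sigma|\in\Sigma_\sigma(f)$.
\end{prop}

\begin{proof}
We first derive the proposition from two properties, (A) and (B), and then
verify them. The index $\sigma$ is omitted for now.

\smallskip
(A) {\em There is $\ell$ such that $\theta$ has non-zero integral over every arc
of length $\ell$ in a leaf tangent to $E$.}
\smallskip

Assume (A). On $G$, choose a continuous unit field $e$ spanning $E$. The
integral of $\theta$ over the positively oriented arc of length $\ell$ starting
at $p$ is continuous in $p$ and never zero. Choose the sign of $e$ so that it is
positive. Deck transformations preserve $\theta$, so none of them reverses $e$,
and $e$ descends to $M$. Let $\Aff$ be the closure in $C(M)$ of the affine space
\[ \{(\theta+d\varphi)(e):\varphi\in C^1(M)\}. \]
By Lemma \ref{positive}, it contains a positive function $n_0$. Define an
invertible operator $L$ on $C(M)$ by
\[ Lm=\lambda^{-1}\,j\cdot(m\circ f). \]

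\smallskip
(B) {\em Both $L$ and $L^{-1}$ preserve $\Aff$.}
\smallskip

Assume (B) as well. Since $e$ is uniquely integrable, it generates a continuous
flow, which has an invariant probability measure $\nu$. All elements of $\Aff$
have the same $\nu$-integral, namely $\int\theta(e)\,d\nu$, and this is positive
because $n_0\in\Aff$. Replacing $e$ by $-e$ changes the sign of this integral,
which proves the uniqueness of the orientation. The function $\lambda^{-1}j$ has
constant sign, and this sign is positive since $\int Ln_0\,d\nu>0$.

To obtain the bounds on $|a|$, we use a weighted sum as in the construction of
adapted metrics \cite{HPS,Gourmelon}. Choose $\alpha',\beta'\in I$ with
$\Sigma(f)\subset(\alpha',\beta')$. Put $w_k=(\beta')^{-k}$ for $k\ge0$ and
$w_k=(\alpha')^{-k}$ for $k\le0$, and set
\[ n_k=|\lambda|^kL^kn_0=|j^{(k)}|\cdot(n_0\circ f^k),\qquad
   m=\sum_{|k|\le N}w_kn_k. \]
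Then $w_kn_k\to0$ uniformly as $|k|\to\infty$, and $m\ge n_0$. Further,
\[ |j|\cdot(m\circ f)=\sum_{|k|\le N}\frac{w_{k-1}}{w_k}\,w_kn_k
   \ +\ w_Nn_{N+1}-w_{-N-1}n_{-N}. \]
Each ratio $w_{k-1}/w_k$ equals $\alpha'$ or $\beta'$, and the last two terms
tend uniformly to zero with $N$. So for large $N$, the function
$|j|\,(m\circ f)/m$ takes its values in $I$. After division by the constant
$\sum w_k|\lambda|^k$, the function $m$ is a convex combination of the $L^kn_0$
and so belongs to $\Aff$. The conditions on $m$ are open in $C(M)$. They
therefore also hold for some function $(\theta+d\varphi)(e)$ with $\varphi$
smooth.

For this function, $|a|=|\lambda|\,Lm/m$. As $Lm$ and $m$ have the same
$\nu$-integral, they agree at some point, and so $|\lambda|\in I$. The interval
$I$ may be taken as close as we like to $\Sigma(f)$, which shows that
$|\lambda|\in\Sigma(f)$.

\medskip

{\em The cases $\sigma=s,u$.} Property (A) is the second item of Theorem
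\ref{known}. For (B), note that
\[ \lambda_u^{\mp1}(f^{\pm1})^*(\omega^u+d\varphi)=\omega^u+d\varphi',
   \qquad \varphi'=\lambda_u^{\mp1}(y+\varphi)\circ f^{\pm1}-y\in C^1(M), \]
and evaluate on $e^u$. The stable case is the same.

\medskip

{\em The case $\sigma=c$.} We now know that $|\lambda_s|\in\Sigma_s(f)$ and
$|\lambda_u|\in\Sigma_u(f)$. Thus $\Sigma_c(f)$ lies strictly between
$|\lambda_s|$ and $|\lambda_u|$, and \eqref{XY} gives
\begin{equation}\label{vanish}
\|dX_n|_{E^c}\|\to0\quad\text{and}\quad\|dY_n|_{E^c}\|\to0\quad\text{uniformly.}
\end{equation}
In particular, $x+\xi_\infty$ and $y+\eta_\infty$ are constant along center
leaves.

To prove (A), lift a center arc to $G$ so that it starts in a fixed compact
fundamental domain. Then $x$ and $y$ are bounded on the arc, independently of
its length. Along the arc, $\eta_\infty$ is $C^1$ with $d\eta_\infty=-dy$, and so
\[ \theta^c=d(z+\eps x\eta_\infty) \]
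there. The integral of $\theta^c$ thus differs by a bounded amount from the
change in $z$. By Corollary \ref{proper}, the change in $z$ is arbitrarily large
in modulus once the arc is long enough. This proves (A).

To prove (B), let $m=(\theta^c+d\zeta)(e^c)$ with $\zeta$ smooth; such functions
are dense in $\Aff$. Put $\Psi_n(p)=p\cdot(0,\eta_n,\zeta)(p)$. By \eqref{curv},
$\Psi_n^*\omega^c(e^c)\to m$ uniformly. Now consider
\[ \Psi_n'=\Phi^{\mp1}\circ\Psi_n\circ f^{\pm1}\in\EE_\id. \]
Since $(\Psi_n')^*\omega^c=\lambda_c^{\mp1}(f^{\pm1})^*\Psi_n^*\omega^c$, the
functions $(\Psi_n')^*\omega^c(e^c)$ converge uniformly to $L^{\pm1}m$. The
$y$-coordinate of $\Psi_n'$ is $Y_{n\pm1}$, and its $x$-coordinate does not
depend on $n$. So $\Psi_n'(p)=p\cdot(\xi',\eta_{n\pm1},\zeta_n')(p)$, with $\xi'$
fixed and $\zeta_n'\in C^r(M)$. By \eqref{curv} and \eqref{vanish},
\[ (\Psi_n')^*\omega^c(e^c)-(\theta^c+d\zeta_n')(e^c)\to0 \]
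uniformly. Hence $L^{\pm1}m\in\Aff$.
\end{proof}

\begin{cor}\label{family}
For a family $f_\tau$ and windows $I(\tau)$ as in Theorem \ref{normal}, the
fields $e^\sigma$ and the functions $\varphi_\sigma\in C^\infty(M)$ can be
chosen to depend continuously on $\tau$.
\end{cor}

\begin{proof}
The bundles $E^\sigma$ and the forms $\theta^\sigma$ vary continuously with
$\tau$. The conditions on $\varphi_\sigma$ are the strict inequalities
\[ m_\sigma>0,\qquad
   \alpha_\sigma m_\sigma<|j_\sigma|\,(m_\sigma\circ f)<\beta_\sigma m_\sigma. \]
A function which satisfies them at one parameter also does so at nearby
parameters, with the orientation of $E^\sigma$ continued by continuity. By the
uniqueness of the orientation, $e^\sigma$ is thus continuous in $\tau$. The
inequalities are affine in $\varphi_\sigma$, so finitely many local choices can
be combined by a partition of unity on $S$.
\end{proof}

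\section{The Deformation}\label{deform}

We begin with the proof of Theorem \ref{normal}. All objects depend on
$\tau\in S$, which we drop from the notation. The symbols $O(\cdot)$ and
$o(\cdot)$ refer to $n\to\infty$, uniformly in $\tau$, in the point of $M$, and
in $t\in[0,1]$.

Choose $e^\sigma$ and $\varphi_\sigma$ by Corollary \ref{family}. By compactness,
there is $\rho>0$ such that the endpoints of all of the windows lie in
$[\rho,1/\rho]$, and
\begin{equation}\label{margin}
|a_\sigma|,\ |\lambda_\sigma|\ \in\ [\alpha_\sigma+\rho,\ \beta_\sigma-\rho].
\end{equation}
Since $m_\sigma$ is bounded above and away from zero, there is also $C$ with
\begin{equation}\label{growth}
C^{-1}(\alpha_\sigma+\rho)^n\le|j_\sigma^{(n)}|\le C(\beta_\sigma-\rho)^n
\qquad\text{for all }n\ge0.
\end{equation}
Take $\xi_0=\varphi_s$ and $\eta_0=\varphi_u$ in \eqref{XY}, and define
$\Psi_n\in\EE_\id$ by
\[ \Psi_n(p)=p\cdot(\xi_n,\eta_n,\varphi_c)(p). \]
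For each $n$, this map depends continuously on $\tau$. We measure its derivative
with the rescaled coframe
\[ \hat\omega^s=K_s\omega^s,\qquad\hat\omega^c=\omega^c,\qquad
   \hat\omega^u=K_u\omega^u, \]
where
\[ K_s=(\beta_s/|\lambda_s|)^n\quad\text{and}\quad K_u=(|\lambda_u|/\alpha_u)^n. \]
Both constants tend uniformly to infinity by \eqref{margin}. Let $Q$ be the
matrix-valued function on $M$ with entries
$Q_{\sigma\sigma'}=(\Psi_n^*\hat\omega^\sigma)(e^{\sigma'})$, and write
$d_\sigma=Q_{\sigma\sigma}$.

\begin{lemma}\label{Q}
For large $n$, the $d_\sigma$ are positive and
\[ Q=(\mathrm{Id}+o(1))\,\diag(d_s,d_c,d_u). \]
In particular, $\Psi_n\in\DD_\id$ for large $n$.
\end{lemma}

\begin{proof}
We have $\Psi_n^*\hat\omega^u=K_u\,dY_n=\pm\alpha_u^{-n}(f^n)^*dY_0$. As $j_u$
has the sign of $\lambda_u$, this gives
\begin{equation}\label{du}
d_u=\alpha_u^{-n}\,|j_u^{(n)}|\cdot(m_u\circ f^n),
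\end{equation}
which tends to infinity by \eqref{growth}. The other entries of this row are
$O(\alpha_u^{-n}|j_{\sigma'}^{(n)}|)$ with $\sigma'=s,c$. They are $o(1)$ because
$\beta_{\sigma'}\le\alpha_u$. In the same way,
\begin{equation}\label{ds}
d_s=\beta_s^{\,n}\,|j_s^{(-n)}|\cdot(m_s\circ f^{-n})
\end{equation}
tends to infinity, and the other two entries of the stable row are $o(1)$.

The functions $\xi_n$ are uniformly bounded and $\eta_n-\eta_\infty=o(1)$. So
\eqref{curv} gives, for the center row,
\[ Q_{c\sigma'}=(\theta^c+d\varphi_c)(e^{\sigma'})+o(1)
   +O\bigl(K_u^{-1}|Q_{u\sigma'}|\bigr). \]
Therefore
\[ Q_{cs}=O(1)=o(d_s),\qquad d_c=m_c+o(1),\qquad
   Q_{cu}=O(1+K_u^{-1}d_u)=o(d_u). \]
In each column of $Q$, the off-diagonal entries are thus $o(1)$ times the
diagonal entry. This is the stated formula. It shows that $\Psi_n$ is a local
diffeomorphism for large $n$, and Lemma \ref{pullback} applies.
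\end{proof}

Set $g=\Psi_nf\Psi_n^{-1}\in\DD_\Phi$. From now on, matrices of derivatives and
norms of forms are taken with respect to the coframe $\hat\omega$.

\begin{lemma}\label{Dg}
At the point $\Psi_n(p)$,
\[ Dg=\diag\bigl(a_s(f^{-n}(p)),\ a_c(p),\ a_u(f^n(p))\bigr)+o(1). \]
\end{lemma}

\begin{proof}
By the chain rule, this matrix is
$Q(f(p))\,\diag(j_\sigma(p))\,Q(p)^{-1}$. By Lemma \ref{Q}, it equals
\[ (\mathrm{Id}+o(1))\,
   \diag\Bigl(j_\sigma(p)\,\frac{d_\sigma(f(p))}{d_\sigma(p)}\Bigr)\,
   (\mathrm{Id}+o(1)). \]
By \eqref{ds} and \eqref{du}, the stable and unstable entries of the diagonal
factor are exactly $a_s(f^{-n}(p))$ and $a_u(f^n(p))$. The center entry is
$a_c(p)+o(1)$, since $d_c=m_c+o(1)$. All three are uniformly bounded, and the
lemma follows.
\end{proof}

This proves the first item of Theorem \ref{normal}. Now let $g_t$ be the
straight line \eqref{line}.

\begin{lemma}\label{Dgt}
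$Dg_t=t\,Dg+(1-t)\diag(\lambda_s,\lambda_c,\lambda_u)+o(1)$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{pullback} to $g_t$ and to $g$, we get
\begin{align*}
g_t^*\omega^\sigma&=t\,g^*\omega^\sigma+(1-t)\lambda_\sigma\omega^\sigma
   \qquad\text{for }\sigma=s,u,\\
g_t^*\omega^c&=t\,g^*\omega^c+(1-t)\lambda_c\omega^c
   +\eps\,t(1-t)\,\bar\xi\,d\bar\eta.
\end{align*}
It remains to bound $\bar\xi\,d\bar\eta$. As $\bar\xi=x\circ g-\lambda_sx$,
\[ \bar\xi\circ\Psi_n=X_n\circ f-\lambda_sX_n=\lambda_s(\xi_{n-1}-\xi_n)=o(1). \]
The form $d\bar\eta=K_u^{-1}(g^*\hat\omega^u-\lambda_u\hat\omega^u)$ has norm
$O(K_u^{-1})$ by Lemma \ref{Dg}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{normal}]
The numbers $a_\sigma$ and $\lambda_\sigma$ have the same sign and satisfy
\eqref{margin}. Hence any convex combination of them also has modulus in
$[\alpha_\sigma+\rho,\beta_\sigma-\rho]$. By Lemmas \ref{Dg} and \ref{Dgt}, there
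is a single $n$ for which the first item of the theorem holds and the hypothesis
of Lemma \ref{cones} is satisfied by $g_t$, for all $t$ and all $\tau$. Then
$g_t$ is a local diffeomorphism in $\EE_\Phi$. It is a diffeomorphism by Lemma
\ref{pullback}, and it fits $I(\tau)$ by Lemma \ref{cones}. Take
$\Psi_\tau=\Psi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Suppose $\PH=\PH(\Phi,J)$ is not empty. By Proposition \ref{adapted},
$|\lambda_\sigma|\in J_\sigma$ for each $\sigma$, and so $\Phi\in\PH$. Let
$\tilde\PH$ be the preimage of $\PH$ in $\DD_\Phi$. We show that any continuous
map $\tau\mapsto f_\tau$ from a sphere $S$, of any dimension $k\ge0$, into
$\tilde\PH$ is null-homotopic.

Each $f_\tau$ fits a window with $I_\sigma\subset J_\sigma$, and nearby maps fit
the same window. For a given map, such windows form a convex set when regarded
as lists of endpoints. A partition of unity therefore gives a continuous family
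$I(\tau)$ with $I_\sigma(\tau)\subset J_\sigma$ such that $f_\tau$ fits
$I(\tau)$. Let $\Psi_\tau$ be given by Theorem \ref{normal}. By Proposition
\ref{contract}, there is a homotopy $\Psi_{\tau,t}$ in $\DD_\id$ with
$\Psi_{\tau,0}=\id$ and $\Psi_{\tau,1}=\Psi_\tau$. Conjugation by a $C^1$
diffeomorphism preserves partial hyperbolicity and the intervals
$\Sigma_\sigma$. Thus
\[ \Psi_{\tau,t}\,f_\tau\,\Psi_{\tau,t}^{-1} \]
is a homotopy in $\tilde\PH$ from $f_\tau$ to $\Psi_\tau f_\tau\Psi_\tau^{-1}$.
The straight lines \eqref{line} depend continuously on $(\tau,t)$, and by Theorem
\ref{normal} they continue this homotopy within $\tilde\PH$ to the constant map
$\Phi$.

So $\tilde\PH$ is weakly contractible, as is $\DD_\Phi$. The inclusion
$\tilde\PH\subset\DD_\Phi$ commutes with the covering action of $Z(\Gamma)$. It
therefore descends to a weak homotopy equivalence between $\PH$ and the space of
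diffeomorphisms homotopic to $\Phi$, and both of these are Eilenberg--MacLane
spaces $K(Z(\Gamma),1)$. They are open subsets of the metrizable manifold
$C^r(M,M)$, and so have the homotopy type of CW complexes \cite{Palais}.
Whitehead's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{anosov}]
By Theorem \ref{known}, the algebraic part $\Phi$ of $f$ is partially
hyperbolic. With every $J_\sigma=(0,\infty)$, the space $\PH(\Phi,J)$ contains
$f$ and $\Phi$, and it is path connected by Theorem \ref{type}. This is Theorem
\ref{main}.

If $f$ is also Anosov, then $\Sigma_c(f)$ avoids $1$ and contains $|\lambda_c|$.
The space in Corollary \ref{anosov} is therefore $\PH(A,J)$, where
$J_s=J_u=(0,\infty)$ and $J_c$ is whichever of $(0,1)$ and $(1,\infty)$ contains
$|\lambda_c|$.
\end{proof}

\begin{remark}
In Lemma \ref{Dg}, the three diagonal entries are rates of $f$ at the three
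different points $f^{-n}(p)$, $p$ and $f^n(p)$. Absolute partial hyperbolicity
is what keeps these entries in order. It also gives \eqref{vanish}, and the
constants $K_s$ and $K_u$ which separate the three directions simultaneously at
all points. A proof for pointwise partially hyperbolic systems would need to
replace all three of these steps.
\end{remark}

\end{document}
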